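\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[headings]{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rev}{rev}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\ex}{ex}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cl}{\mathcal{C}}
\newcommand{\X}{\overline{X}}
\newcommand{\ee}{\mathbf{e}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\title[Factorization of twisted characters]{Factorization of characters twisted by roots of unity: a classification, and the exceptional groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

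\begin{document}

\begin{abstract}
Let $t\geq 2$ and let $\omega$ be a primitive $t$'th root of unity. By results of Littlewood--Richardson and Ayyer--Kumari, a classical character evaluated at $(X,\omega X,\dots,\omega^{t-1}X)$ either vanishes or is a product of smaller characters indexed by the $t$-quotient. We determine all points at which a factorization of this shape holds, for $\GL_N$, $\SO_{2N+1}$, $\Sp_{2N}$ and $\mathrm{O}_{2N}$, for every $N$ and $t$, and with no regularity assumption. At each such point we give the factors and the vanishing criterion. The answer consists of one main family in each type, together with further families in types C and D when $t=4$ or $t\equiv2\pmod 4$. We also prove an analogous factorization on sixteen families, with up to four free parameters, in the five exceptional groups.
\end{abstract}

\maketitle

\section{Introduction}

The irreducible characters of the classical groups are symmetric Laurent polynomials indexed by partitions, and they simplify greatly when their variables form orbits under the $t$'th roots of unity. Littlewood and Richardson \cite{LR} showed that the Schur polynomial $s_\lambda(X,\omega X,\dots,\omega^{t-1}X)$ is either zero or, up to sign, the product of the Schur polynomials in $X^t$ indexed by the $t$-quotient of $\lambda$. Prasad \cite{Pr} rediscovered this as a generalization of Kostant's theorem on Coxeter elements \cite{Ko}. Ayyer and Kumari \cite{AK} proved the corresponding theorems for $\Sp_{2tn}$, $\mathrm{O}_{2tn}$ and $\SO_{2tn+1}$. Several of these had been found in another form by Lecouvey \cite{Le}. Albion lifted them to universal characters \cite{Al1} and to the symmetric functions of Hamel and King \cite{Al2}.

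More points with the same property have since been found. Kumari \cite{Ku} appended $y,\omega y,\dots,\omega^{m-1}y$ in type A. In the other types she appended a single variable, and then one of the factors is in general no longer a character. Ayyer and Kumari \cite{AK2} appended, for even $t$, the $t$'th roots of $-1$ in the upper half plane. Mar\'in \cite{Ma} obtained a product formula of a different shape for one orbit and one reciprocal pair.

For a general reductive group, Nadimpalli, Pattanayak and Prasad \cite{NPP} expressed the character values at a principal element of finite order through \emph{dimensions} of representations of a smaller group. Their introduction raises, and leaves aside, the problem of obtaining \emph{characters} of that group, as in \cite{Pr,AK}. Karmakar has computed characters at elements of small order; see \cite{Ka2,Ka3} and the references there. The paper \cite{Ka3} also has a product formula on one curve in $G_2$, which passes through a non-principal element of order three.

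In this work we find the exact range of validity of the theorems of \cite{LR,AK}. Theorems~\ref{thm:A} and~\ref{thm:BCD} list all points at which the classical characters factorize along the $t$-quotient, and Theorem~\ref{thm:formula} gives the factorization. In types B, C and D this extends \cite{AK} from rank $tn$ to every rank, and in all types it shows that no further extension of this shape exists. To our knowledge no such converse was known, even for Schur polynomials. Theorem~\ref{thm:exc} then gives identities of the kind asked for in \cite{NPP} in all five exceptional groups. For these groups we do not prove a converse.

The paper is organized as follows. Definitions, statements and examples are in Section~\ref{sec:summary}. Section~\ref{sec:back} reduces the problem to a question about nonzero minors of Fourier, sine and cosine matrices. We answer it for Schur polynomials in Section~\ref{sec:schur} and for the other classical characters in Section~\ref{sec:other}. The exceptional groups are treated in Section~\ref{sec:exc}.

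\section{Summary of results}\label{sec:summary}

Fix $t\ge2$, and let $\iota=\sqrt{-1}$ and $\omega=e^{2\pi\iota/t}$. For $X=(x_1,\dots,x_n)\in(\CC^*)^n$ with $n\ge0$, write $X^t=(x_1^t,\dots,x_n^t)$, $\X=(x_1^{-1},\dots,x_n^{-1})$ and
\[
\tw(X)=(X,\omega X,\dots,\omega^{t-1}X).
\]
Half-integer powers are taken with respect to fixed square roots.

Let $\lambda$ be a partition with $N$ parts, zeros allowed, and put $\beta_j=\lambda_j+N-j$. For $0\le i<t$, let $n_i$ be the number of $\beta_j$ congruent to $i$ modulo $t$. Writing these as $i+t(\lambda^{(i)}_j+n_i-j)$, $1\le j\le n_i$, defines a partition $\lambda^{(i)}$ with $n_i$ parts. The $\lambda^{(i)}$ form the \emph{$t$-quotient}, and we read $i$ modulo $t$. The \emph{$t$-core} of $\lambda$ is the partition with the same numbers $n_i$ and zero quotient. As in \cite{AK}, $\sigma_\lambda$ is the permutation which sorts the $\beta_j$ by increasing residue, and decreasingly within each residue.

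We consider characters of five types $\tau$:
\[
\begin{array}{c|ccccc}
\tau & \mathrm A & \mathrm B & \mathrm C & \mathrm D & \mathrm B^-\\ \hline
\chi^\tau_\lambda(Z) & s_\lambda(Z) & \mathrm{so}_\lambda(Z) & \mathrm{sp}_\lambda(Z) & \mathrm{o}^{\mathrm{even}}_\lambda(Z) & (-1)^{|\lambda|}\mathrm{so}_\lambda(-Z)\\
\varepsilon & & -1 & -1 & 1 & 1\\
\delta & 0 & 1/2 & 1 & 0 & 1/2
\end{array}
\]
The first four are the characters of $\GL_N$, $\SO_{2N+1}$, $\Sp_{2N}$ and $\mathrm O_{2N}$. Put $\phi_m(z)=z^m$ in type A. In the other types put $\phi_m(z)=z^m+\varepsilon z^{-m}$ for $m>0$, and $\phi_0=1$. For $Z=(z_1,\dots,z_N)$, Weyl's formula reads
\begin{equation}\label{weyl}
\chi^\tau_\lambda(Z)=\frac{\det\big(\phi_{\beta_j+\delta}(z_i)\big)_{1\le i,j\le N}}{\det\big(\phi_{N-j+\delta}(z_i)\big)_{1\le i,j\le N}}.
\end{equation}
In type A we also use \eqref{weyl} for weakly decreasing sequences with negative entries.

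Fix $\tau$ and let $\Lambda=\delta+\ZZ$. The set of \emph{classes} is $\cl=\{0,\dots,t-1\}$ in type A, and $\cl=\Lambda\cap[0,t/2]$ otherwise. To a class $a$ we attach a sequence $\lambda[a]$, a type $\tau_a$ and a number $d_a$ as follows, where $\rev$ reverses a sequence.
\[
\begin{array}{l|c|c|c}
 & \lambda[a] & \tau_a & d_a\\ \hline
\tau=\mathrm A & \lambda^{(a)} & \mathrm A & 1\\
\tau\ne\mathrm A,\ 0<a<t/2 & \big(\lambda^{(a-\delta)},-\rev\lambda^{(-a-\delta)}\big) & \mathrm A & 2\\
\tau\ne\mathrm A,\ a=0 & \lambda^{(-\delta)} & \tau & 1\\
\tau\ne\mathrm A,\ a=t/2 & \lambda^{(t/2-\delta)} & \mathrm B\text{ if }\varepsilon=-1,\ \mathrm B^-\text{ if }\varepsilon=1 & 1
\end{array}
\]
The classes in the last two rows are the \emph{boundary classes}. Let $N_a$ be the number of entries of $\lambda[a]$. We call $(N_a)_{a\in\cl}$ the \emph{profile} of $\lambda$. It depends only on the $t$-core, and every vector of nonnegative integers with sum $N$ is a profile.

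\begin{defn}\label{def:fact}
A point $Z\in(\CC^*)^N$ is \emph{$t$-factorizing} in type $\tau$ if for every $t$-core $\kappa$ with $N$ parts there are $c_\kappa\in\CC$ and points $Y_a\in(\CC^*)^{N_a}$ such that
\begin{equation}\label{fact}
\chi^\tau_\lambda(Z)=c_\kappa\,\sgn(\sigma_\lambda)\prod_{a\in\cl}\chi^{\tau_a}_{\lambda[a]}(Y_a)
\end{equation}
for all $\lambda$ with $N$ parts and $t$-core $\kappa$.
\end{defn}

The constant $c_\kappa$ may be zero, and the $Y_a$ may depend on $Z$ and $\kappa$ in any way. The theorems of \cite{LR,AK} show that $\tw(X)$ is $t$-factorizing. Our first result is the classification for Schur polynomials.

\begin{thm}\label{thm:A}
A point is $t$-factorizing in type A if and only if it is a permutation of $(\tw(X),S)$, where $S$ is a proper subset of the set of $t$'th roots of some $y\in\CC^*$.
\end{thm}

In particular, when $t$ divides $N$, the points of Littlewood and Richardson are the only ones.

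For the other types we need some notation. For $y\in\CC^*$ and an integer $l\geq0$, we define a matrix $M^{y,l}$ with rows indexed by $z\in F_{y,l}$ and columns indexed by $b\in E_{y,l}$.
\begin{itemize}
\item Suppose $\tau=\mathrm A$ or $y\neq\pm1$. Then $F_{y,l}=\{z:z^t=y\}$. The set $E_{y,l}$ is $\cl$ in type A and $\Lambda\cap(-t/2,t/2]$ otherwise. The entries are $z^b$.
\item Suppose $\tau\ne\mathrm A$ and $y=\pm1$, and put $\eta=(-1)^l\varepsilon$. Then $F_{y,l}$ is the set $\{z:z^t=y,\ \operatorname{Im}z\ge0\}$, with $1$ omitted if $\eta=-1$ and $-1$ omitted if $(-1)^{2\delta}\eta=-1$. The set $E_{y,l}$ is $\cl$, with $0$ omitted if $\eta=-1$ and $t/2$ omitted if $\eta y=-1$. The entries are $z^b+\eta z^{-b}$.
\end{itemize}
A \emph{basis} for $S\subseteq F_{y,l}$ is a set $I\subseteq E_{y,l}$ such that the submatrix $M^{y,l}_{S,I}$ is square and invertible. For $\tau\neq\mathrm A$ and $y=\pm1$, a \emph{$y$-stack with top $S$} is a tuple of one of the forms
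\[
(S)\ \text{ with } S\subsetneq F_{y,0},\qquad\text{or}\qquad (F_{y,0},S)\ \text{ with } S\subsetneq F_{y,1}.
\]

\begin{thm}\label{thm:BCD}
Let $\tau\ne\mathrm A$. A point is $t$-factorizing if and only if, after permuting and inverting entries, it has one of the following forms. Here $Z_\pm$ is a $(\pm1)$-stack with top $S_\pm$, and $F_\pm$ is the set $F_{\pm1,0}$ or $F_{\pm1,1}$ from which $S_\pm$ is taken.
\begin{enumerate}
\item $(\tw(X),Z_+,Z_-)$, where $S_+$ or $S_-$ is empty.
\item $(\tw(X),Z_+,Z_-)$, where $\tau\in\{\mathrm C,\mathrm D\}$, $S_+=\{z\in F_+:z^{t/2}=c\}$ for some $c=\pm1$, and either
\begin{itemize}
\item $t=4$, or
\item $t\equiv2\pmod4$, $t\geq 6$, and $S_-$ is $\{\iota\}$ or $F_-\setminus\{\iota\}$.
\end{itemize}
\item $(X,-X,x)$ or $(X,-X,\iota,x)$, where $\tau\in\{\mathrm C,\mathrm D\}$, $t=2$ and $x^4\ne1$.
\end{enumerate}
\end{thm}

A stack can have any length from $0$ to $t-1$. Hence every rank $N$ has factorizations with $\lfloor N/t\rfloor$ free variables.

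Each point listed in Theorems~\ref{thm:A} and~\ref{thm:BCD} is given in the form
\begin{equation}\label{form}
Z=(\tw(X),S_1,\dots,S_r),\qquad S_j\subseteq F_{y_j,l_j},\quad r\le4,
\end{equation}
where a stack contributes one or two sets, and in case (3) the sets are $\{\iota\}=F_{-1,0}$ and $\{x\}\subset F_{x^2,0}$. We can now state the factorization.

\begin{thm}\label{thm:formula}
Let $Z$ be a point listed in Theorem~\ref{thm:A} or~\ref{thm:BCD}, written as in \eqref{form}. Let $\lambda$ have $t$-core $\kappa$ and profile $(N_a)$. There is at most one choice of bases $I_j$ for the $S_j$ such that
\[
N_a=d_an+\#\{j:a\in I_j\}\qquad\text{for all }a\in\cl.
\]
\begin{enumerate}
\item If there is no such choice, then $\chi^\tau_\lambda(Z)=0$.
\item If there is one, then $\chi^\tau_\kappa(Z)$ is a nonzero number independent of $X$, and
\[
\chi^\tau_\lambda(Z)=\sgn(\sigma_\lambda)\sgn(\sigma_\kappa)\,\chi^\tau_\kappa(Z)\prod_{a\in\cl}\chi^{\tau_a}_{\lambda[a]}(Y_a).
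\]
Here $Y_a$ consists of $X^t$, of $\X^t$ if $d_a=2$, and of one entry $y_j$ for each $j$ with $a\in I_j$.
\end{enumerate}
\end{thm}

For $r=0$ the condition is $N_a=d_an$. It is shown in \cite{AK} that in types A, B, C and D this says that $\kappa$ is empty, self-conjugate, symplectic and orthogonal respectively, and the constant is computed there. Kumari's theorem for $\GL_{tn+m}$ is the case where $S$ consists of consecutive roots. The points $(X,-X,x)$ in types C and D, and $(\tw(X),1)$ in type D, are also in \cite{Ku}. The points of \cite{AK2} mentioned above are $(\tw(X),F_{-1,0})$.

\begin{eg}
Take $t=7$, the group $\Sp_{14n+4}$ and $Z=(\tw(X),\omega,\omega^2)$. Here $E_{1,0}=\{1,2,3\}$, and all its two-element subsets are bases. So $\mathrm{sp}_\lambda(Z)$ vanishes unless $N_0=n$ and $(N_1,N_2,N_3)$ is a permutation of $(2n+1,2n+1,2n)$. If for instance $N_2=2n$, then $\mathrm{sp}_\lambda(Z)$ is a nonzero constant times
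\[
\mathrm{sp}_{\lambda[0]}(X^7)\,s_{\lambda[1]}(X^7,\X^7,1)\,s_{\lambda[2]}(X^7,\X^7)\,s_{\lambda[3]}(X^7,\X^7,1).
\]
\end{eg}

\begin{eg}
Take $t=6$, the group $\Sp_{12n+4}$ and $Z=(\tw(X),\omega^2,\iota)$, which falls under Theorem~\ref{thm:BCD}(2). The bases for $\{\omega^2\}$ are $\{1\}$ and $\{2\}$, and those for $\{\iota\}$ are $\{1\}$ and $\{3\}$. Thus four profiles give a nonzero character. For the profile $(n,2n+2,2n,n)$ it is a constant times
\[
\mathrm{sp}_{\lambda[0]}(X^6)\,s_{\lambda[1]}(X^6,\X^6,1,-1)\,s_{\lambda[2]}(X^6,\X^6)\,\mathrm{so}_{\lambda[3]}(X^6).
\]
If $\iota$ is replaced by $e^{\pi\iota/6}$, another sixth root of $-1$, the point is no longer $6$-factorizing.
\end{eg}

\begin{rem}
The converse statements concern identities of the shape \eqref{fact}. They do not exclude product formulas of other shapes, such as principal specializations or the formula in \cite{Ma}.
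\end{rem}

We now turn to the exceptional groups. Let $G$ be simple and simply connected, with Cartan subalgebra $\mathfrak h$, roots $\Phi$, Weyl group $W$, weight lattice $P$ and root lattice $Q$. Let $\rho$ and $\rho^\vee$ be the half-sums of the positive roots and coroots, let $\chi_\lambda$ be the irreducible character of highest weight $\lambda$, and write $\ee(u)=e^{2\pi\iota u}$. Following \cite{NPP}, put
\[
\Phi(t)=\{\alpha\in\Phi: t\mid\langle\rho,\alpha^\vee\rangle\}.
\]
Let $\rho_t$ be the half-sum of its positive roots, and let $\mathfrak g(t)$ be the reductive Lie algebra with Cartan subalgebra $\mathfrak h$ and root system $\Phi(t)$. If $\nu/t-\rho_t$ is dominant and integral for $\Phi(t)$, let $\psi_\nu(\xi)$ be the trace of $\exp(2\pi\iota\xi)$ on the irreducible $\mathfrak g(t)$-module with this highest weight. It is a product of characters of the simple factors and of the centre.

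A set $K$ of simple roots generates a root system $\Phi_K$ with Weyl group $W_K$. Let $\mathfrak h_K\subseteq\mathfrak h$ be the common kernel of these roots. For $\xi\in\mathfrak h_K$ and $\nu\in P$, put
\[
g_\xi=\exp\Big(\frac{2\pi\iota(\rho^\vee+\xi)}{t}\Big),\qquad
\gamma(\nu)=\ee\Big(\frac{\langle\nu,\rho^\vee\rangle}{t}\Big)\prod_{\alpha\in\Phi_K^+}\big(1-\omega^{-\langle\nu,\alpha^\vee\rangle}\big).
\]
In $\GL_{tn}$, with $\Phi_K$ of type $nA_{t-1}$, the analogous elements are the points $\tw(X)$.

\begin{table}[ht]
\[
\begin{array}{c|c|l|l|c|l|c}
G&t&K&\Phi_K&\dim\mathfrak h_K&\Phi(t)&o\\ \hline
G_2&2&\{1\}\text{ or }\{2\}&A_1&1&2A_1&1\\ \hline
F_4&2&\{1,3\}&2A_1&2&B_3+A_1&1\\
F_4&3&\{1,2,4\}\text{ or }\{1,3,4\}&A_2+A_1&1&2A_2&1\\ \hline
E_6&2&\{1,4,6\}&3A_1&3&A_5+A_1&1\\
E_6&5&\text{all but }5&A_4+A_1&1&A_2+2A_1&2\\ \hline
E_7&3&\text{all but }4,7&2A_2+A_1&2&A_5+A_2&1\\
E_7&5&\text{all but }5&A_4+A_2&1&A_3+A_2+A_1&2\\
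E_7&7&\text{all but }2&A_6&1&A_2+3A_1&1\\ \hline
E_8&2&\{1,4,6,8\}&4A_1&4&D_8&1\\
E_8&3&\text{all but }4,7&2A_2+2A_1&2&A_8&1\\
E_8&4&\text{all but }2,5&2A_3&2&D_5+A_3&1\\
E_8&5&\text{all but }5&A_4+A_3&1&2A_4&1\\
E_8&7&\text{all but }3&A_6+A_1&1&A_4+A_2+A_1&3\\
E_8&8&\text{all but }2&A_7&1&A_3+A_2+2A_1&1
\end{array}
\]
\caption{Nodes are numbered as in \cite{Bo}. For the types of $\Phi(t)$, which the proof does not use, see \cite{Po}. The number $o$ is defined in \eqref{count}.}
\label{tab}
\end{table}

\begin{thm}\label{thm:exc}
Let $(G,t,K)$ be in Table~\ref{tab}, and let $\lambda$ be a dominant weight.
\begin{enumerate}
\item If no $W$-conjugate of $\lambda+\rho$ is congruent modulo $tP$ to $j\rho$ with $j$ prime to $t$, then $\chi_\lambda(g_\xi)=0$ for all $\xi\in\mathfrak h_K$.
\item Otherwise such a conjugate $\nu=w(\lambda+\rho)$ can be chosen dominant for $\Phi(t)$. Then, as meromorphic functions of $\xi\in\mathfrak h_K$,
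\[
\chi_\lambda(g_\xi)=\sgn(w)\,\frac{\gamma(\nu)}{\gamma(\rho)}\,\frac{\psi_\nu(\xi)}{\psi_\rho(\xi)}\not\equiv0.
\]
\end{enumerate}
\end{thm}

The denominator does not depend on $\lambda$, and $\gamma(\nu)/\gamma(\rho)=\pm1$ when $j=1$. At $\xi=0$ we recover the ratio of dimensions found in \cite{NPP}.

\begin{eg}
Take $G_2$, $t=2$ and $K=\{1\}$, and put $q=\ee(\alpha_2(\xi)/2)$ and $[m]=(q^m-q^{-m})/(q-q^{-1})$. If $\lambda+\rho\in2P$, the character vanishes. Otherwise exactly two of the six numbers $\langle\lambda+\rho,\alpha^\vee\rangle$, $\alpha>0$, are even, say $2a$ and $2b$, and $\chi_\lambda(g_\xi)=\pm[a][b]/[2]$. For the representations of dimensions $7$ and $14$, summing over the weights gives $-1=-[1][2]/[2]$ and $-q^2-q^{-2}=-[1][4]/[2]$.
\end{eg}

\section{Background results}\label{sec:back}

As in \cite{LR,AK}, we sort the columns of Weyl's determinant by residue. We also sort its rows into layers, and expand it in functions of $\lambda$ which are linearly independent. This independence is what gives the converse.

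\subsection{Determinant evaluations}

For $m\in\Lambda$, let $f_{z,l}(m)=m^lz^m$ in type A, and
\[
f_{z,l}(m)=m^l\big(z^m+(-1)^l\varepsilon z^{-m}\big)
\]
in the other types. Outside type A, assume that no two distinct values among the entries of $Z$ are inverse to each other. For each value $z$, of multiplicity $r$ in $Z$, take the first $r$ of the functions $f_{z,0},f_{z,1},\dots$ which are not identically zero. We call the resulting functions $f_1,\dots,f_N$ the \emph{rows} of $Z$. Put $h(\lambda)=1/2$ if $\tau=\mathrm D$ and $\lambda_N=0$, and $h(\lambda)=1$ otherwise.

\begin{lem}\label{lem:confl}
There is a constant $c\ne0$, independent of $\lambda$, such that
\[
\chi^\tau_\lambda(Z)=c\,h(\lambda)\det\big(f_i(\beta_j+\delta)\big)_{1\le i,j\le N}.
\]
\end{lem}

\begin{proof}
In type A this is the usual confluent form of \eqref{weyl}. In the other types, $\phi_m(z)=\phi_\delta(z)p_m(u)$, where $u=z+z^{-1}$ and $p_m$ is monic of degree $m-\delta$. So \eqref{weyl} equals $\det(p_{\beta_j+\delta}(u_i))/\prod_{i<j}(u_i-u_j)$. This is a nonzero constant times the determinant in which a value $u_0$ of multiplicity $r$ contributes the rows $p_m(u_0),p'_m(u_0),\dots,p_m^{(r-1)}(u_0)$.

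Write $z=e^\theta$, and let $\theta_0$ correspond to $u_0$. If $u_0\ne\pm2$, then $\theta$ is a local coordinate and $\phi_\delta$ is nonzero there. An invertible triangular transformation then replaces these rows by $\partial_\theta^l\phi_m$ for $l<r$. If $u_0=\pm2$, then $u-u_0$ is an even function of $\theta-\theta_0$ with a double zero, while $\phi_\delta$ is either even and nonzero, or odd with a simple zero. The rows may then be replaced by the first $r$ derivatives of even order, or of odd order, respectively. The derivatives of the other parity vanish for all $m$. Finally, $\partial^l_\theta\phi_m=f_{z,l}(m)$ for $m>0$, and $\partial^l_\theta\phi_0=f_{z,l}(0)/2$ in type D.
\end{proof}

\begin{lem}\label{lem:M}
Every matrix $M^{y,l}$ is square and invertible. Suppose moreover that $\tau\ne\mathrm A$ and $y=\pm1$. Let $V$ be the space of functions on $\Lambda$ with $f(m+t)=yf(m)$ and $f(-m)=\eta f(m)$. Then restriction identifies $V$ with $\CC^{E_{y,l}}$, and the functions
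\[
g_z(m)=z^m+\eta z^{-m},\qquad z\in F_{y,l},
\]
form a basis of $V$ which is orthogonal for the form $\sum_{a\in E_{y,l}}d_af(a)g(a)$.
\end{lem}

\begin{proof}
If $\tau=\mathrm A$ or $y\ne\pm1$, then $M^{y,l}$ is a Vandermonde matrix with rescaled rows. In the remaining case, a function in $V$ is determined by its values on $\cl$. The only constraints on these values are $f(0)=\eta f(0)$ and $f(t/2)=\eta yf(t/2)$, when $0$ and $t/2$ are classes. This gives the identification.

The functions $z^m$ with $z^t=y$ form a basis of the solutions of $f(m+t)=yf(m)$. The involution $f(m)\mapsto\eta f(-m)$ exchanges the lines belonging to $z$ and $z^{-1}$. So the nonzero $g_z$ with $\operatorname{Im}z\ge0$ form a basis of $V$, and these are indexed by $F_{y,l}$. The form is the sum of $fg$ over $\Lambda/t\ZZ$. For $g_z$ and $g_{z'}$ with $z\ne z'$, it is a combination of geometric sums of length $t$ whose ratios are $t$'th roots of unity other than $1$. Hence it vanishes.
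\end{proof}

\subsection{A criterion for factorization}

Let $\mathcal Y=\CC^*$ in type A. In the other types, let $\mathcal Y$ be a set of representatives of $\CC^*$ modulo inversion, and invert entries of $Z$ so that each entry $z$ has $z^t\in\mathcal Y$, with $\operatorname{Im}z\ge0$ if $z^t=\pm1$. The \emph{layers} of $Z$ are the sets
\[
S_{y,l}=\{z\in F_{y,l}: f_{z,l}\text{ is a row of }Z\},\qquad y\in\mathcal Y,\ l\ge0.
\]
Their concatenation is a permutation of $Z$. A layer is \emph{full} if it equals $F_{y,l}$, and \emph{partial} if it is neither full nor empty. By Lemma~\ref{lem:M}, every layer has a basis, and a layer which is not partial has exactly one.

A \emph{label} is a triple $(y,l,b)$ with $y\in\mathcal Y$, $l\ge0$ and $b\in E_{y,l}$. It \emph{lies over} the class $|b|$. Let $I$ be a finite set of labels, and put $I_{y,l}=\{b:(y,l,b)\in I\}$. The \emph{profile} of $I$ records the number of its labels over each class. We call $I$
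\begin{itemize}
\item a \emph{selection} if $I_{y,l}$ is a basis for $S_{y,l}$ for all $y$ and $l$;
\item \emph{initial} if $(y,l,b)\in I$, $l'<l$ and $b\in E_{y,l'}$ imply $(y,l',b)\in I$.
\end{itemize}
Let $Y_a(I)$ be the tuple with an entry $y$ for each $(y,l,a)\in I$ and, if $a>0$, an entry $y^{-1}$ for each $(y,l,-a)\in I$.

\begin{prop}\label{prop:crit}
The point $Z$ is $t$-factorizing if and only if
\begin{enumerate}
\item[(i)] distinct selections have distinct profiles, and
\item[(ii)] every selection is initial.
\end{enumerate}
In that case $c_\kappa=0$ if no selection has the profile of $\kappa$. If the selection $I$ has this profile, then \eqref{fact} holds with $c_\kappa\ne0$ and $Y_a=Y_a(I)$.
\end{prop}

\begin{proof}
Fix $\kappa$, and let $\lambda$ have $t$-core $\kappa$. In the determinant of Lemma~\ref{lem:confl}, negate those arguments $\beta_j+\delta$ which are congruent modulo $t$ to $-a$ for a class $a$ with $d_a=2$. Since $f_i(-m)=\varepsilon f_i(m)$, this changes the determinant by a sign depending only on $\kappa$. Now $N_a$ of the arguments are congruent to $a$. Write them in decreasing order as $m_{a,j}=a+tk_{a,j}$. Sorting the columns into this order, class by class, costs $\sgn(\sigma_\lambda)$ times a sign depending only on $\kappa$. By the definition of the $t$-quotient,
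\begin{equation}\label{exponents}
\begin{aligned}
k_{a,j}&=\lambda[a]_j+n_{a-\delta}-j &&\text{if }\tau_a=\mathrm A,\\
m_{a,j}/t&=\lambda[a]_j+N_a-j+\delta_a &&\text{if $a$ is a boundary class},
\end{aligned}
\end{equation}
where $\delta_a$ is the value of $\delta$ in type $\tau_a$.

To a label $(y,l,b)$ over $a$ we attach a function of $k\in\ZZ$. With $m=a+tk$ and $\eta=(-1)^l\varepsilon$, it is
\[
e_{y,l,b}(k)=\begin{cases}
m^l\big(y^k+\eta y^{-k-2a/t}\big)&\text{if $a$ is a boundary class and }y\ne\pm1,\\
\eta\, m^ly^{-k}&\text{if }b<0,\\
m^ly^k&\text{otherwise.}
\end{cases}
\]
For $z\in F_{y,l}$ we have $z^m=z^ay^k$, and therefore
\[
f_{z,l}(a+tk)=\sum_{b\in E_{y,l},\ |b|=a}M^{y,l}_{z,b}\,e_{y,l,b}(k).
\]
For a set $I$ of labels with the profile of $\kappa$, put $D_I(\lambda)=\prod_a\det\big(e_\ell(k_{a,j})\big)$, where $\ell$ runs over the labels of $I$ over $a$, in a fixed order, and $1\le j\le N_a$. The Cauchy--Binet formula gives
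\begin{equation}\label{CB}
\chi^\tau_\lambda(Z)=c\,h(\lambda)\sgn(\sigma_\lambda)\sum_I\pm\Big(\prod_{y,l}\det M^{y,l}_{S_{y,l},I_{y,l}}\Big)D_I(\lambda).
\end{equation}
The sum is over the selections with the profile of $\kappa$. The signs depend only on $I$ and $\kappa$, and all coefficients are nonzero.

Next we apply Lemma~\ref{lem:confl} to the right side of \eqref{fact}, using \eqref{exponents}. If $\tau_a=\mathrm A$, an entry $y$ of $Y_a$ of multiplicity $r$ contributes rows with the same span as the functions $m^ly^k$, $l<r$. If $a$ is a boundary class, the function $f_{y,l}(m/t)$ of type $\tau_a$ is a nonzero multiple of $e_{y,l,a}$ when $a\in E_{y,l}$, and is zero otherwise. In type D, the factor $1/2$ occurs for $\lambda[0]$ exactly when it occurs for $\lambda$. Hence for every initial set $I$ with the profile of $\kappa$ there is $c'\neq0$, independent of $\lambda$, with
\begin{equation}\label{prodchar}
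\prod_a\chi^{\tau_a}_{\lambda[a]}(Y_a(I))=c'\,h(\lambda)D_I(\lambda).
\end{equation}
Every family $(Y_a)$ comes from an initial set in this way, up to permuting entries and inverting entries in the boundary classes.

Finally, the $D_I$ are linearly independent functions of $\lambda$. Indeed, the functions $e_\ell$ over a given class are linearly independent, so the $D_I$ are linearly independent functions of $(k_{a,j})\in\ZZ^N$. A linear combination of them is an exponential polynomial, so in each variable it satisfies a linear recurrence which can be run in both directions. If it vanishes on arbitrarily large boxes, it therefore vanishes on $\ZZ^N$. The vectors $(k_{a,j})$ arising from partitions with $t$-core $\kappa$ contain such boxes.

Comparing \eqref{CB} and \eqref{prodchar}, we see that \eqref{fact} can be satisfied for $\kappa$ if and only if the sum in \eqref{CB} is empty, or has a single term whose index is initial. Every selection has the profile of some $t$-core, and the result follows.
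\end{proof}

\section{Schur factorization}\label{sec:schur}

Suppose that $\tau=\mathrm A$ or $y\ne\pm1$, and identify $E_{y,l}$ with $\Lambda/t\ZZ$. Changing $b$ by $t$ only rescales the column $(z^b)_z$. So, by Vandermonde's determinant,
\begin{equation}\label{interval}
\text{any $|S|$ cyclically consecutive residues form a basis for }S\subseteq F_{y,l}.
\end{equation}
Note also that a nonempty proper cyclic interval is not fixed by any nonzero translation.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Here $S_{y,0}\supseteq S_{y,1}\supseteq\cdots$. So $Z$ has the stated form if and only if it has at most one partial layer. In that case every selection is initial and is determined by its profile, and Proposition~\ref{prop:crit} applies.

Suppose instead that there are two partial layers, of sizes $r$ and $s$. By \eqref{interval}, we may give them the bases $[0,r)$ and $[r,r+s)$, or the bases $[s,s+r)$ and $[0,s)$, read modulo $t$. These choices differ because $0<r,s<t$. With the same bases in all other layers, they give two selections with the same profile. So condition (i) fails.
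\end{proof}

\section{Factorization of other classical characters}\label{sec:other}

Until the end of the proof of Theorem~\ref{thm:BCD}, we assume $\tau\ne\mathrm A$.

\subsection{Reduction to two layers}

\begin{lem}\label{lem:t2}
Theorem~\ref{thm:BCD} holds when $t=2$ and $\Lambda=\ZZ$.
\end{lem}

\begin{proof}
Here $F_{-1,l}=\{\iota\}$, and $F_{1,l}$ is alternately empty and $\{1,-1\}$. Every partial layer has $E_{y,l}=\{0,1\}$ and the two bases $\{0\}$ and $\{1\}$. So (i) holds if and only if there is at most one partial layer. For each $y$, the layers with $F_{y,l}\neq\emptyset$ decrease with $l$, so (ii) then holds too. Thus the $2$-factorizing points consist of $(X,-X)$, possibly an entry $\iota$, and possibly one more entry. These are the points in (1) and (3).
\end{proof}

We exclude this case from now on. Then there is a class strictly between $0$ and $t/2$, so all the sets $F_{y,l}$ are nonempty. We shall often use the recurrence
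\begin{equation}\label{rec}
g_z(m-1)+g_z(m+1)=(z+z^{-1})g_z(m).
\end{equation}
It shows that $g_z$ has no two consecutive zeros, that $g_z$ is odd about each of its zeros, and that $z=\iota$ if $g_z$ has two zeros at distance $2$.

\begin{lem}\label{lem:stack}
If $Z$ is $t$-factorizing, then up to permutation and inversion $Z=(\tw(X),Z_+,Z_-)$ with stacks $Z_\pm$. Conversely, a point of this form satisfies \textup{(ii)}, and it satisfies \textup{(i)} if $S_+$ or $S_-$ is empty.
\end{lem}

\begin{proof}
Let $Z$ be $t$-factorizing. Suppose that a layer with $y\ne\pm1$ is partial. For a cyclic interval $I$ of the appropriate size, $I$ and $-I$ are bases with the same profile, so $I=-I$ by (i). Applying this also to $I+1$ gives $I+2=I$. Hence $t=2$ and $I=\{b\}$ with $b\equiv-b\pmod 2$, which is the excluded case. So the entries with $z^t\ne\pm1$ form complete orbits.

Now let $y=\pm1$. We claim that all layers after a layer which is not full are empty. If not, there are an index $l$ and elements $z\in F_{y,l}\setminus S_{y,l}$ and $z'\in S_{y,l+1}$. By the definition of the rows, $z\ne z'$. Let $g$ and $g'$ be the functions of Lemma~\ref{lem:M} for $(z,l)$ and $(z',l+1)$. If $gg'$ were identically zero, the zeros of $g$ and $g'$ would alternate, and then $z=z'=\iota$. So $g(a)g'(a)\ne0$ for some class $a$, and this class lies in $E_{y,l}\cap E_{y,l+1}$.

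Since $g'(a)\ne0$, some basis for $S_{y,l+1}$ contains $a$. Since $g$ is orthogonal to the rows of $M^{y,l}$ indexed by $S_{y,l}$ and $g(a)\neq0$, column $a$ of these rows is a combination of the other columns. So some basis for $S_{y,l}$ avoids $a$. This contradicts (ii) and proves the claim. Up to inversion, $F_{y,l}$ and $F_{y,l+1}$ together make up all the $t$'th roots of $y$. Moving such pairs into $\tw(X)$ leaves a stack.

Conversely, for a point of the stated form and any $y$, all layers before the last nonempty one are full. This gives (ii). The only possible partial layers are $S_+$ and $S_-$, and their columns lie over distinct classes. So (i) holds if one of them is empty.
\end{proof}

\subsection{Blocks of a partial layer}

Fix $y=\pm1$ and $l$, drop them from the notation, and let $S\subset F$ be nonempty and proper. Let $U\subset V=\CC^E$ be spanned by the $g_z$ with $z\in S$. By Lemma~\ref{lem:M}, $U^\perp$ is spanned by the remaining $g_z$.

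The \emph{blocks} of $S$ are the parts $B$ of the finest partition of $E$ for which $U=\bigoplus_B(U\cap\CC^B)$. The sets $S$ and $F\setminus S$ have the same blocks. The blocks are the connected components of the column matroid of $M_{S,E}$, and we use the following standard facts \cite[Chapter 4]{Ox}.
\begin{itemize}
\item The bases for $S$ are the unions of bases of the blocks.
\item If $a\ne b$ lie in one block, there is a basis containing $a$ but not $b$ which remains a basis when $a$ is replaced by $b$.
\item Proportional nonzero columns lie in one block.
\item The set $\{a\}$ is a block if and only if $U$ or $U^\perp$ vanishes at $a$.
\end{itemize}
For example, if $\Lambda=\ZZ$ and $S$ or $F\setminus S$ is $\{\iota\}$, then the support of $g_\iota$ is a block and all other blocks are singletons. This support consists of all even classes if $\eta=1$, and of all odd classes if $\eta=-1$.

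The set $E$ is an interval in $\Lambda$, say with endpoints $e<e'$. The operator $(Tf)(m)=f(m-1)+f(m+1)$ on $V=\CC^E$ is tridiagonal, with positive entries next to the diagonal. By \eqref{rec}, its eigenvectors are the $g_z$, with distinct eigenvalues. Hence no $g_z$ vanishes at $e$ or $e'$. By the Perron--Frobenius theorem, one of the $g_z$ has no zero in $E$.

\begin{lem}\label{lem:pairs}
If every block has at most two elements, then either $\{e,e'\}$ is a block, or $|E|=4$ and the blocks are $\{e,e+2\}$ and $\{e+1,e+3\}$. If $\{e,e'\}$ is a block, then $g_z(e')/g_z(e)$ takes one value on $S$ and a different single value on $F\setminus S$. If in addition $y=1$, $\Lambda=\ZZ$ and $t$ is even, then $S=\{z\in F:z^{t/2}=c\}$ for some $c=\pm1$.
\end{lem}

\begin{proof}
The projection $\Pi$ onto $U$ along $U^\perp$ is block diagonal. It is a polynomial in $T$ of some degree $d$ with $1\le d\le|E|-1$. So $\Pi_{a+d,a}\ne0$ whenever $a,a+d\in E$. If $d=|E|-1$, then $\{e,e'\}$ is a block. Otherwise $\{e,e+d\}$ and $\{e+1,e+d+1\}$ are blocks, and so $d\ge2$. If $d\ge3$, then
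\[
(T\Pi)_{e+d-1,e}=T_{e+d-1,e+d}\,\Pi_{e+d,e}\ne0=(\Pi T)_{e+d-1,e},
\]
which is impossible. So $d=2$. Then $e+4\notin E$, since it would lie in the block of $e$, and thus $|E|=4$.

The restrictions of $U$ and $U^\perp$ to a block with two elements are distinct lines, which gives the second statement. Under the last hypotheses, $e'=t/2-e$ and $g_z(t/2-m)=\eta z^{t/2}g_z(m)$, so the ratio is $\eta z^{t/2}$.
\end{proof}

Define the \emph{excess} of $S$ by $\ex(S)=2\cdot\#\{\text{blocks}\}-|E|$. If no block is a singleton, then $\ex(S)\le0$, with equality only if all blocks have two elements.

\begin{lem}\label{lem:excess}
We have $\ex(S)\le1$. Moreover:
\begin{enumerate}
\item If $\ex(S)=1$, then $t$ is even and one of the following holds:
\begin{itemize}
\item[($\alpha$)] $y=1$ and the blocks are the sets $\{a,t/2-a\}$ with $a\in E$;
\item[($\beta$)] $\Lambda=\ZZ$, and $S$ or $F\setminus S$ is $\{\iota\}$.
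\end{itemize}
\item Suppose that $y=-1$, $\Lambda=\ZZ$, $4\mid t$, $\ex(S)\geq0$, and some block is a singleton. Then $t=12$, the classes $1,3,5$ lie in one block, and two even classes lie in one block.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that there is a singleton block. Replacing $S$ by its complement if necessary, we may also assume that $U^\perp$ contains a function with no zero in $E$. The singleton blocks are then the common zeros of $U$ in $E$, and all of $U$ is odd about each of them. They lie strictly between $0$ and $t/2$, because $U$ is even about any boundary class in $E$.

Let $\Gamma$ be the group generated by the reflections of the real line about $0$, $t/2$ and these zeros. It preserves $\Lambda$ and acts on $U$ by a sign character. Its translations form a group $s\ZZ$, where $s$ is an integer and $t=qs$ with $q\ge2$. Its reflections have centres $js/2$, $j\in\ZZ$. Call a centre \emph{odd} or \emph{even} if it lies in $\Lambda$ and $U$ is odd or even about it, and \emph{void} if it is not in $\Lambda$. This status depends only on the parity of $j$.

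Let $p$ be the number of points of $\Lambda$ in $(0,s/2)$, let $u\ge1$ be the number of odd centres in $(0,t/2)$, and let $v$ be the number of even centres in $[0,t/2]$. Then $|E|=qp+u+v$. Apart from the $u$ singletons, points of $E$ in one $\Gamma$-orbit have proportional nonzero columns. So there are at most $p+u+\min(v,1)$ blocks, and
\[
\ex(S)\le(2-q)p+u-v+2\min(v,1).
\]
There are three cases. In the first and the third, $p\geq1$ because $U\ne0$.
\begin{itemize}
\item All centres are odd. Then $u=q-1$ and $v=0$, so $\ex(S)\le1-(q-2)(p-1)$.
\item Odd and even centres alternate. Then $v=u+1$, so $\ex(S)\le1-(q-2)p$.
\item Odd and void centres alternate. Then $u\le q/2$ and $v=0$, so $\ex(S)\le2-q/2$.
\end{itemize}
In each case $\ex(S)\le1$.

Suppose that $\ex(S)=1$. If $q=2$, then $t=2s$, and the reflections about $0$ and $t/2$ act by the same sign, so $y=1$. Equality also forces the blocks to be the orbits $\{a,t/2-a\}$. This is ($\alpha$). If $q>2$, we are in the first case with $p=1$ or in the second with $p=0$. Then $\Lambda=\ZZ$ and $U$ vanishes at every other integer. So $S=\{\iota\}$, and $t$ is even since $\iota^t=\pm1$. This is ($\beta$).

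Under the hypotheses of (2), one of the centres $0$ and $t/2$ is odd and the other is even. So we are in the second case with $q$ odd. Then $4\mid s$ and $p=s/2-1\ge1$. Now $\ex(S)\ge0$ forces $q=3$ and $s=4$. The set $\{1,3,5\}$ lies in one orbit, and so do the two even centres, which are $\{0,4\}$ or $\{2,6\}$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:BCD}]
By Lemmas~\ref{lem:t2} and~\ref{lem:stack}, it remains to decide when (i) holds for $(\tw(X),Z_+,Z_-)$ with $S_+$ and $S_-$ both nonempty. Let $E_\pm$ be their sets of columns. Form a bipartite multigraph $\mathcal G$ whose vertices are the blocks of $S_+$ and of $S_-$. Each $a\in E_+\cap E_-$ is an edge joining the two blocks that contain it.

We claim that (i) holds if and only if $\mathcal G$ is a forest. Suppose two different pairs of bases $(I_+,I_-)$ and $(I'_+,I'_-)$ give the same profile. Then $1_{I_+}-1_{I'_+}=1_{I'_-}-1_{I_-}$ is a nonzero function on the edges whose sum at every vertex is zero. Its support has no leaf, so it contains a cycle. Conversely, let $a_1,\dots,a_{2r}$ be the edges of a cycle, in order. One exchange in each block on the cycle produces bases with
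\[
1_{I_+}-1_{I'_+}=\sum_i(-1)^i1_{\{a_i\}}=1_{I'_-}-1_{I_-},
\]
so (i) fails. This proves the claim.

Suppose that $\mathcal G$ is a forest. It has more vertices than edges, which means that
\[
\ex(S_+)+\ex(S_-)\ge2-|E_+\mathbin{\triangle}E_-|.
\]
The symmetric difference consists of boundary classes. If there are two boundary classes, then $E_+$ contains both or neither, and $E_-$ contains exactly one. So $|E_+\mathbin{\triangle}E_-|\le1$ in all cases. By Lemma~\ref{lem:excess}, one of the excesses is $1$, the other is nonnegative, and $t$ is even. If $\Lambda\ne\ZZ$, there is no boundary class, so both excesses are $1$. But then $S_-$ satisfies neither ($\alpha$) nor ($\beta$). Hence $\Lambda=\ZZ$, the type is C or D, and $t\ge4$.

\emph{The case $t\equiv2\pmod4$.} Here $|E_+|=t/2\pm1$ is even, so $\ex(S_+)$ is even and $\ex(S_-)=1$. Thus $S_-$ satisfies ($\beta$), and all classes of one parity form a block of $S_-$. Since $\mathcal G$ has no double edge, no block of $S_+$ contains two classes of this parity. The reflection $a\mapsto t/2-a$ changes parity. It permutes the blocks of $S_+$, since it multiplies each $g_z$, $z\in F_+$, by a scalar. So no block of $S_+$ contains two classes of equal parity. Lemma~\ref{lem:pairs} now gives $S_+=\{z\in F_+:z^{t/2}=c\}$, as in (2).

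Conversely, for such $S_+$ the space $U$ is an eigenspace of the reflection, so the blocks are the pairs $\{a,t/2-a\}$. Each pair meets the only non-singleton block of $S_-$ once. So $\mathcal G$ is a forest.

\emph{The case $4\mid t$.} Now $\iota\notin F_-$. So $\ex(S_-)=0$ and $\ex(S_+)=1$, and $S_+$ satisfies ($\alpha$) or ($\beta$).

Let $t=4$. Since $S_+$ is partial, $F_+=\{1,\iota,-1\}$ and $E_+=\{0,1,2\}$. Under either ($\alpha$) or ($\beta$) the blocks are $\{0,2\}$ and $\{1\}$, so $S_+$ is as in (2) by Lemma~\ref{lem:pairs}. Conversely, a nonempty $S_+$ as in (2) has these blocks. As $E_-$ contains only one of $0$ and $2$, both blocks are leaves, and $\mathcal G$ is a forest for every $S_-$.

Finally let $t\ge8$. We shall find a double edge. The endpoints of $E_-$ are $\{1,t/2\}$ or $\{0,t/2-1\}$. For $z=e^{\iota\theta}\in F_-$, the value of $g_z$ at the endpoint which is not a boundary class, divided by its value at the other endpoint, is $\sin(t\theta/2)\sin\theta$. This takes the three distinct values $\sin(\pi/t)$, $-\sin(3\pi/t)$ and $\sin(5\pi/t)$. By Lemma~\ref{lem:pairs}, the endpoints do not form a block.

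If $S_-$ has no singleton block, then all its blocks have two elements. The same lemma then gives $t=8$, with the odd and the even classes of $E_-$ as blocks. If $S_-$ has a singleton block, Lemma~\ref{lem:excess}(2) applies. In both cases $1$ and $t/2-1$ share a block of $S_-$, and so do two even classes. By ($\alpha$) or ($\beta$), either $1$ and $t/2-1$ share a block of $S_+$, or all even classes do. So $\mathcal G$ has a double edge, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
We allow type A again. The identities are between Laurent polynomials in $X$, so we may take $X$ generic, and choose $\mathcal Y$ to contain the $x_i^t$ and the $y_j$. The nonempty layers are then the full layers $F_{x_i^t,0}$ and the nonempty $S_j$. The layer $F_{x_i^t,0}$ contributes $x_i^t$ to every $Y_a(I)$, and also $x_i^{-t}$ when $d_a=2$. Taking $\lambda=\kappa$ in \eqref{fact} gives $c_\kappa=\sgn(\sigma_\kappa)\chi^\tau_\kappa(Z)$. So Proposition~\ref{prop:crit} yields everything except that this number is independent of $X$.

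To see this, write $\chi^\tau_\kappa(Z)=\chi^\tau_\kappa(Z)/\chi^\tau_\emptyset(Z)$ and apply \eqref{CB} to the numerator and the denominator. Each sum has one term, and $c$ and the minors of the full layers cancel. At a $t$-core, the $k_{a,j}$ of each class are consecutive, so the determinants in $D_I$ are confluent Vandermonde determinants. Their variables are the entries $w$ of $Y_a$, or the numbers $w+w^{-1}$ for a boundary class. When $d_a=2$ there is also a power of the product of the entries, which does not involve $X$.

Up to a factor independent of $X$, the determinant of class $a$ is therefore a function of $X$ depending only on $a$, times one factor for each $j$ with $a\in I_j$. This factor is $\prod_i(x_i^t-y_j)$ in type A, and $\prod_i(x_i^t+x_i^{-t}-y_j-y_j^{-1})$ otherwise. It occurs $|S_j|$ times in all, for every selection. So the dependence on $X$ cancels.
\end{proof}

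\section{Factorization of exceptional characters}\label{sec:exc}

Determinants are now replaced by a cancellation in the Weyl group, as in Karmakar's proof \cite{Ka1} for $\GL_{tn}$. The sets $K$ in Table~\ref{tab} were suggested by the exceptional pairs of Kac and Wakimoto, which are classified in \cite{EKV}. We do not use that classification.

For $\nu\in P$, let $\Phi_\nu=\{\alpha\in\Phi:t\mid\langle\nu,\alpha^\vee\rangle\}$, with Weyl group $W_\nu$. Let $\Omega\subseteq P/tP$ consist of the residues of those $\nu$ with $\Phi_\nu\cap\Phi_K=\emptyset$. Equivalently, $\gamma(\nu)\ne0$.

\begin{lem}\label{lem:orbits}
Let $(G,t,K)$ be in Table~\ref{tab}. The stabilizer of $\nu+tP$ in $W$ is $W_\nu$, and $W_K$ acts freely on $\Omega$. The residues $j\rho$ with $j$ prime to $t$ lie in $\Omega$ and meet every $W_K$-orbit there. Distinct $W_K$-orbits in $\Omega$ lie in distinct $W$-orbits.
\end{lem}

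\begin{proof}
We use the fact that the stabilizer of a point in a finite or affine Weyl group is generated by the reflections it contains \cite[Chapter V, \S3.3]{Bo}. In each row $t$ is prime to $|P/Q|$, so $tP\cap Q=tQ$. The stabilizer of $\nu+tP$ is therefore the image in $W$ of the stabilizer of $\nu/t$ in $W\ltimes Q$, which is $W_\nu$. Next, $W_\nu\cap W_K$ is the stabilizer in $W_\nu$ of a generic real point of $\mathfrak h_K$. It is generated by the reflections in $\Phi_\nu\cap\Phi_K$, so it is trivial when $\nu+tP\in\Omega$.

Write $\Phi_K=A_{k_1-1}+\dots+A_{k_r-1}$. The numbers $\langle\nu,\alpha^\vee\rangle$ modulo $t$, for simple $\alpha$, are coordinates on $P/tP$. On a component $A_{k-1}$, the condition defining $\Omega$ says that the $k$ partial sums of its coordinates, including the empty sum, are distinct. This leaves $(t-1)\cdots(t-k+1)$ choices. Since the action is free, the number of $W_K$-orbits in $\Omega$ is
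\begin{equation}\label{count}
o=t^{\dim\mathfrak h_K}\prod_{i=1}^r\frac1t\binom t{k_i}.
\end{equation}
Its values are listed in the table.

As all $k_i\le t$, the positive coroots of $\Phi_K$ have height less than $t$. So $j\rho$ lies in $\Omega$ for $j$ prime to $t$, and we are done when $o=1$. In the other three rows, $t$ is prime and $o=(t-1)/2$. Normalize the invariant form so that roots have norm $2$. Then $(\nu,\nu)$ modulo $t$ is a well-defined $W$-invariant function on $P/tP$. We have $(\rho,\rho)=78$, $399/2$ and $620$ for $E_6$, $E_7$ and $E_8$, and these are nonzero modulo $5$, $5$ and $7$ respectively. Hence the residues $j\rho$ with $1\le j\le(t-1)/2$ lie in distinct $W$-orbits. There are $o$ of them, so they represent all the $W_K$-orbits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exc}]
Let $A_\nu(\xi)=\sum_{w\in W}\sgn(w)\,\ee(\langle w\nu,\rho^\vee+\xi\rangle/t)$, so that $\chi_\lambda(g_\xi)A_\rho(\xi)=A_{\lambda+\rho}(\xi)$. Weyl's denominator formula for the coroots of $\Phi_K$ gives
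\[
\gamma(\nu)=\sum_{u\in W_K}\sgn(u)\,\ee(\langle u\nu,\rho^\vee\rangle/t).
\]
Since $W_K$ fixes $\xi$, it follows that
\[
A_\nu(\xi)=\sum_{w\in W_K\backslash W}\sgn(w)\,\gamma(w\nu)\,\ee(\langle w\nu,\xi\rangle/t).
\]
Only the cosets with $w\nu+tP\in\Omega$ contribute. By Lemma~\ref{lem:orbits}, under the hypothesis of (1) there are none for $\nu=\lambda+\rho$, so $A_{\lambda+\rho}=0$ on $\mathfrak h_K$.

Now let $\nu\equiv j\rho\pmod{tP}$ with $j$ prime to $t$, so that $\Phi_\nu=\Phi(t)$. By Lemma~\ref{lem:orbits}, the contributing cosets are the $W_Kv$ with $v\in W_\nu$, and these are distinct. For such $v$ we have $v\nu-\nu\in tQ$, and so $\gamma(v\nu)=\gamma(\nu)$. Therefore
\[
A_\nu(\xi)=\gamma(\nu)\sum_{v\in W_\nu}\sgn(v)\,\ee(\langle v\nu/t,\xi\rangle).
\]
If $\nu$ is regular, an element of $W_\nu$ makes it strictly dominant for $\Phi(t)$ without changing its residue. Weyl's character formula for $\mathfrak g(t)$ then gives
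\[
A_\nu(\xi)=\gamma(\nu)\,\psi_\nu(\xi)\prod_{\alpha\in\Phi(t)^+}\big(\ee(\alpha(\xi)/2)-\ee(-\alpha(\xi)/2)\big).
\]
This is not identically zero on $\mathfrak h_K$, because $\gamma(\nu)\ne0$, $\psi_\nu(0)$ is a dimension, and $\Phi(t)\cap\Phi_K=\emptyset$. Taking $\nu=\rho$ shows that $A_\rho\not\equiv0$, which completes the proof of (1). Taking $\nu=w(\lambda+\rho)$ and dividing by $A_\rho$ proves (2).
\end{proof}

\end{document}
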